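# Error-controlled description of two atoms in a driven optical lattice with a polylogarithmic number of basis functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A propagation scheme with proven error bounds is presented for two interacting atoms in a finite three-dimensional optical lattice. It extends the approach of Schneider, Grishkevich, and Saenz [arXiv:1209.0162] from quadratic perturbations along one axis to general smooth potentials. For smoothly switched perturbations, an accuracy $\varepsilon$ is reached with a number of basis functions that is polynomial in $\ln(1/\varepsilon)$ and in the logarithm of the ratio of trap size to interaction range. Both Born-Oppenheimer and zero-range interactions are covered. For the latter, the expansion in stationary eigenstates is shown to need at least of order $\varepsilon^{-12/7}$ states if the perturbation exerts a relative force on the colliding atoms. For ramps and sudden switches, $\varepsilon^{-1/2}$ functions suffice up to logarithms.

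## I. Introduction

In an optical lattice (OL) ultracold atoms can be held at chosen sites, moved, and brought to collision [1]. Such collisions now serve as quantum gates [2]. Predicting them beyond the Hubbard model requires a solution of the six-dimensional time-dependent Schrödinger equation of an atom pair, together with knowledge of its error.

Schneider, Grishkevich, and Saenz [3] solved this equation for a realistic interaction by an expansion in the stationary eigenstates [4] below an energy cutoff. Their implementation covers perturbations up to second order along one axis. It was tested against perturbations of the center-of-mass (c.m.) motion alone, and no error bound was given. Recent gate optimizations use a one-dimensional continuum model [5].

Fast convergence is hindered by the short-range structure of the relative (rel.) motion. For stationary problems, transcorrelation [6] and enriched plane waves [7] raise the algebraic order of convergence, and graded finite elements converge exponentially [8]. Less is known for dynamics. The general bounds of Ref. [9] rest on commutators of the perturbation with powers of the Hamiltonian, which at higher order involve the interaction potential. For Coulomb systems, Berry *et al.* [10] bound the wave-function error by $O(N^{-5/6}+t/N)$ for $N$ plane waves per particle. No exponential bound, controlled in the interaction range, appears to be known for the driven atom pair.

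Here such a bound is derived. The interaction is invariant under time translations, c.m. translations, and rel. rotations. Derivatives in these directions can therefore be bounded without reference to it. Only the interatomic distance remains, and the Schrödinger equation converts radial derivatives into those already controlled.

The tools are classical: analytic vectors [11], the recovery of normal from tangential derivatives [12], Langer's variable [13], and elliptic projection [14]. Mapped grids and $B$ splines are also common in computations [4,15]. The new results are the error bounds and the exact convergence law of the eigenstate expansion.

Section II specifies the model and the basis, and Sec. III derives the error bounds. The eigenstate expansion is analyzed in Sec. IV. Section V gives examples of admissible initial states and perturbations.

## II. Hamiltonian and basis functions

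The rel. coordinate is $\vec\rho=\vec r_1-\vec r_2$ and the c.m. coordinate is $\vec R$. The system is enclosed in a finite box. The coordinate $\vec R$ is periodic over a cell with any fixed number of lattice sites, and the wave function vanishes at $\rho=L$. All errors refer to the exact solution in this box.

In units with $\hbar=2\mu=L=1$, where $\mu$ is the reduced mass,

$$
H(t)=H_{\rm f}+U(t),\qquad H_{\rm f}=h-\nu\Delta_R,\qquad U=V_{\rm lat}+W(t). \tag{1}
$$

Here $\nu=\mu/(m_1+m_2)\le1/4$, and $h$ contains the rel. kinetic energy and the interaction. The stationary Hamiltonian is $H_0=H_{\rm f}+V_{\rm lat}$. Throughout, $\sigma>1$ and $A_0\ge2$ are fixed, and $y=\ln\rho$. Two types of interaction are considered.

**(A) Born-Oppenheimer potential.** Here $h=-\Delta_\rho+V(\rho)$, with a hard wall at a radius $\rho_c\le1/e$ in the repulsive core, and

$$
|\partial_y^n(\rho^2V)|\le\kappa A_0^n\,n!^\sigma\qquad(n\ge0). \tag{2}
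$$

This holds if $\rho^2V$ is bounded and analytic in a strip around the $y$ interval, as for Lennard-Jones and Morse potentials. The constant $\kappa$ is unchanged by the scaling $V\to\lambda^{-2}V(\rho/\lambda)$, $\rho_c\to\lambda\rho_c$. It reflects the number of nodes in the molecular region. The ratio of length scales is measured separately by $\Lambda=\ln(1/\rho_c)$.

**(B) Zero-range interaction.** Here $h=-\Delta_\rho$ with the condition $\psi=\xi(\vec R)(1/\rho-1/a)+o(1)$ for $\rho\to0$, where $a\neq0$ is the scattering length [16].

The symmetries of $H_{\rm f}$ are generated by

$$
D_0=\partial_t,\qquad D_{1,2,3}=\nabla_R,\qquad D_{4,5,6}=\vec\rho\times\nabla_\rho .
$$

An ordered product of $n$ generators is written $D^\alpha$ with $|\alpha|=n$. The operator $\mathcal K=-\sum_{i=1}^6D_i^2$ commutes with $H_{\rm f}$ and with every $D_i$. It equals $K^2+l(l+1)$ in the *channel* $e^{i\vec K\cdot\vec R}Y_l^m$. The projector $\Pi$ onto $\mathcal K\le Q^2$ retains $O(Q^5)$ channels, where $Q\ge1$. Since $\rho\le1$,

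$$
H_{\rm f}+b\ge1+\nu\mathcal K, \tag{3}
$$

with $b=1+\kappa/\rho_c^2$ in case (A) and $b=1+a^{-2}$ in case (B).

The potential and the initial state $\psi_0$ are required to obey Gevrey bounds,

$$
\sup|D^\alpha U|\le wA_0^{|\alpha|}|\alpha|!^\sigma, \tag{4}
$$

$$
\|D^\alpha H_0^k\psi_0\|\le BA_0^{|\alpha|+k}(|\alpha|+k)!^\sigma . \tag{5}
$$

In Eq. (5) only $D_1,\dots,D_6$ occur. Two classes of time dependence are distinguished on $0\le t\le T$.

- An *arbitrary pulse* is piecewise continuously differentiable in $t$. Its total variation in the supremum norm, including jumps, is $\mathcal V$. Equation (4) is required only for $D_1,\dots,D_6$, and Eq. (5) only for $k=0$, with $\|H_{\rm f}\psi_0\|<\infty$.
- A *smooth pulse* has $W=0$ for $t\le0$, and $U$ is of Gevrey class $\sigma$ in time and in the Cartesian coordinates. The constants are chosen such that Eq. (4) holds for all products of $D_0,\dots,D_6$ and $\partial_y$. Equation (5) is required for all $k$.

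Each class has its own basis, which does not depend on the shape of the pulse. For arbitrary pulses, $S_{Q,E}$ is the spectral subspace $\mathcal K\le Q^2$, $|H_{\rm f}|\le E$. It is spanned by channel functions times radial eigenfunctions of $h$.

For smooth pulses one writes

$$
\psi=u/\rho=v/\sqrt\rho
$$

and divides $-\Lambda\le y\le0$ into $\lceil\Lambda\rceil$ equal elements. In the space $S_{Q,p}$, the function $v$ of each retained channel is continuous, is a polynomial of degree $p$ in $y$ on each element, and vanishes at the walls. In case (B) there is no inner wall, and $\rho_c\le1/e$ is a numerical parameter. For $\rho<\rho_c$ the functions are then continued by $u=u(\rho_c)$ if $l=0$ and by $u=u(\rho_c)\rho/\rho_c$ if $l\ge1$. The dimension of $S_{Q,p}$ is $O(Q^5\Lambda p)$.

## III. Time-dependent evolution

Let $P_S$ be the orthogonal projector onto a basis space $S$, and let $H_S$ be the matrix of the quadratic form of $H$ in $S$. The approximate solution and its error are defined by

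$$
i\dot\psi_S=H_S\psi_S,\qquad\psi_S(0)=P_S\psi_0,\qquad\mathcal E=\sup_{0\le t\le T}\|\psi-\psi_S\| .
$$

Since $H_S$ is Hermitian, Duhamel's formula gives for any curve $Z(t)$ in $S$

$$
\sup_t\|Z-\psi_S\|\le\|Z(0)-P_S\psi_0\|+\int_0^T\|i\dot Z-H_SZ\|\,dt . \tag{6}
$$

The bounds below are expressed through the decreasing function

$$
\gamma(x)=\inf_{n\ge0}\frac{n!^\sigma}{x^n}\le2^\sigma\exp\!\left(-\frac\sigma2x^{1/\sigma}\right). \tag{7}
$$

The inequality follows from $e^{z/2}\le2\sup_nz^n/n!$ with $z=x^{1/\sigma}$. Constants $C$ and $c$ may depend on $\sigma,A_0,B,w,T$, the box, and $\kappa$ or $a$. They never depend on $\rho_c$ or on a cutoff.

### A. Derivatives along the symmetries

Let $X_n(t)=\max_{|\alpha|=n}\|D^\alpha\psi(t)\|$, where $D_0$ is admitted only for smooth pulses.

These derivatives exist for the following reason. A translated and rotated copy of $\psi$ solves the Schrödinger equation with the same $H_{\rm f}$ and the transformed $U$. Its Dyson series in $U$ can be differentiated term by term with respect to the parameters of the transformation. For time shifts one starts the series at a negative time, where $\psi=e^{-iH_0t}\psi_0$ is smooth by Eq. (5).

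By the product rule, $D^\alpha\psi$ obeys the Schrödinger equation with a source consisting of the terms in which $j\ge1$ generators act on $U$. Hence

$$
X_n(t)\le X_n(0)+w\int_0^t\sum_{j=1}^n\binom njA_0^j\,j!^\sigma X_{n-j}(t')\,dt' .
$$

For $\lambda>0$ put $\theta=\lambda/(\lambda+w)$ and $x_n=X_n(\theta/A_0)^n/n!^\sigma$. Since $\binom nj j!^\sigma(n-j)!^\sigma\le n!^\sigma$,

$$
x_n(t)\le B+w\int_0^t\sum_{j=1}^n\theta^jx_{n-j}\,dt' .
$$

Because $w\sum_{j\ge1}\theta^j=\lambda$, induction on $n$ gives $x_n\le Be^{\lambda t}$, that is,

$$
X_n(t)\le Be^{\lambda t}\,[A_0(1+w/\lambda)]^n\,n!^\sigma . \tag{8}
$$

The choice $\lambda=1/T$ yields

$$
X_n(t)\le eBA^nn!^\sigma,\qquad A=4A_0(1+wT), \tag{9}
$$

where the factor 4 is included for later use. Only the rotational invariance of $h$ has entered.

For smooth pulses, the identity $H_{\rm f}D^\alpha\psi=i\partial_tD^\alpha\psi-D^\alpha(U\psi)$ also shows that every $D^\alpha\psi$ lies in the domain of $H_{\rm f}$.

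The sum of $\|D^\alpha\psi\|^2$ over the $6^n$ spatial products of length $n$ equals $\langle\psi|\mathcal K^n|\psi\rangle$. Thus $\|(1-\Pi)\psi\|\le(\sqrt6/Q)^nX_n$ for every $n$, and

$$
\|(1-\Pi)\psi(t)\|\le eB\,\gamma(Q/3A). \tag{10}
$$

### B. Arbitrary pulses

**Result 1.** *For an arbitrary pulse and any rotationally invariant self-adjoint $h$, propagation in $S_{Q,E}$ has the error*

$$
\mathcal E\le(1+wT)\left[eB\,\gamma(Q/3A)+\frac{\|H_{\rm f}\psi_0\|+2w+\mathcal V}{E}\right]. \tag{11}
$$

*For interactions (A) and (B), the accuracy $\varepsilon$ is reached with $O[(\varepsilon^{-1/2}+\Lambda)\ln^{5\sigma}(1/\varepsilon)]$ functions at fixed $\mathcal V$ and $\|H_{\rm f}\psi_0\|$. The term $\Lambda$ is absent in case (B).*

As $P_S$ commutes with $H_{\rm f}$, the curve $Z=P_S\psi$ has the residual $i\dot Z-H_SZ=P_SU(1-P_S)\psi$. Equation (6) gives

$$
\mathcal E\le(1+wT)\sup_t\|(1-P_S)\psi\| . \tag{12}
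$$

The vector $\phi=H(t)\psi$ obeys $i\dot\phi=H\phi+i\dot U\psi$ between jumps and changes by $(\Delta U)\psi$ at a jump $\Delta U$. For a normalized state, therefore, $\|H_{\rm f}\psi\|\le\|H_{\rm f}\psi_0\|+2w+\mathcal V$. The part of $\psi$ with $|H_{\rm f}|>E$ has at most $1/E$ times this norm. With Eq. (10) this proves Eq. (11).

To count the states in case (A), impose Neumann conditions at the element boundaries $\rho_j$ and use $V\ge-\kappa/\rho_j^2$ on $[\rho_j,\rho_{j+1}]$. Each channel then has at most $\sqrt E/\pi+(1+\sqrt\kappa)\lceil\Lambda\rceil$ levels below $E$. In case (B) it has at most $\sqrt E/\pi+2$. The choices $E=O(1/\varepsilon)$ and $Q=O[\ln^\sigma(1/\varepsilon)]$ give the stated size.

The space $S_{Q,E}$ contains no molecular state bound by more than $E+\nu Q^2$. Equation (11) thus also bounds the error of discarding deeply bound states, as was done in Ref. [3].

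### C. Smooth pulses

**Result 2.** *Let $M=4(A+\sqrt{\kappa+w})$. For a smooth pulse and interaction (A), propagation in $S_{Q,p}$ has the error*

$$
\mathcal E\le C\left[\gamma\!\left(\frac Q{3A}\right)+Q\rho_c^{-4}\,\gamma\!\left(\frac p{2^\sigma M}\right)\right]. \tag{13}
$$

*For interaction (B) the same holds with $\kappa=0$ and an additional term $CQ\rho_c^{1/2}$. With $\ell=\ln(1/\varepsilon)$, the accuracy $\varepsilon$ is therefore reached with*

$$
N=O\!\left[\ell^{5\sigma}\Lambda(\Lambda+\ell)^\sigma\right]\ \text{(A)},\qquad N=O\!\left(\ell^{6\sigma+1}\right)\ \text{(B)} \tag{14}
$$

*basis functions.*

Equation (14) follows from Eqs. (7) and (13) with $Q=O(\ell^\sigma)$, $p=O[(\Lambda+\ell)^\sigma]$, and, in case (B), $\rho_c=\varepsilon^3$. For a fixed potential (A) it amounts to $\mathcal E\le C\exp(-cN^{1/(6\sigma)})$. Equation (13) is derived in three steps.

*Radial derivatives.* On $-\Lambda<y<0$ the Schrödinger equation reads

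$$
\partial_y^2v=\Big[\tfrac14+\rho^2(V+U)-\sum_{i=4}^6D_i^2-\nu\rho^2\sum_{i=1}^3D_i^2-i\rho^2D_0\Big]v . \tag{15}
$$

Define $X_{k,n}=\sup_t\max_{|\alpha|=n}\|\partial_y^kD^\alpha v\|$, where the norm is taken with the measure $dy\,d^3R\,d\Omega$. The claim is

$$
X_{k,n}\le B_1M^kA^n(k+n)!^\sigma,\qquad B_1=C/\rho_c . \tag{16}
$$

For $k=0$ it follows from Eq. (9), because $\|\psi\|^2=\int\rho^2|v|^2dy\,d^3R\,d\Omega$.

The right-hand side of Eq. (15) has eight terms, each with at most two generators. Any $j$th derivative of their coefficients is bounded by $(2A_0)^jj!^\sigma$, multiplied by $\frac14+\kappa+w$ for the term without generators.

Apply $\partial_y^kD^\alpha$ to Eq. (15), put $m=k+n$, and assume Eq. (16) for up to $k$ radial derivatives. Since $M\ge A\ge4A_0$, the product rule gives

$$
X_{k+2,n}\le(\tfrac14+\kappa+w+7A^2)\,B_1M^kA^n\sum_{j=0}^m2^{-j}\binom mj\,j!^\sigma(m-j+2)!^\sigma .
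$$

The sum is at most $2(m+2)!^\sigma$, and $2(\frac14+\kappa+w+7A^2)\le M^2$. Hence Eq. (16) holds for $k+2$.

In particular, the case $k=2$ follows from $k=0$ alone. The missing case $k=1$ follows from

$$
\|f'\|\le C(\lambda\|f\|+\lambda^{-1}\|f''\|),
$$

which is valid for $\lambda\ge1$ on every interval of length at least one. One takes $\lambda=M(n+1)^\sigma$ and enlarges $B_1$ by a constant factor. This completes the induction.

*Approximation.* On an interval $I$, let $\pi_pf$ be the polynomial of degree $p$ that agrees with $f$ at both ends and whose derivative is the $L^2$ projection of $f'$. The standard Legendre estimate [17] is

$$
\|(f-\pi_pf)'\|^2\le\left(\frac{|I|}2\right)^{2k}\frac{(p-k)!}{(p+k)!}\,\|f^{(k+1)}\|^2,\qquad0\le k\le p .
$$

It holds componentwise for functions with values in a Hilbert space. Since $(p+k)!/(p-k)!\ge(p^2/e)^k$, for $|I|\le1$ it implies

$$
\|f-\pi_pf\|_{H^1}\le2p^{-k}\|f^{(k+1)}\| . \tag{17}
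$$

Apply this on every element to $\Pi v$ and $\Pi\dot v$. By Eq. (16) and $(k+2)!\le C2^kk!$, the total $H^1$ error is at most $C\rho_c^{-1}(2^\sigma M/p)^kk!^\sigma$. The minimizing $k$ does not exceed $p$, so the error is at most $C\rho_c^{-1}\gamma(p/2^\sigma M)$.

Let $\|\phi\|_b^2=\langle\phi|H_{\rm f}+b|\phi\rangle\ge\|\phi\|^2$ be the energy norm. In each channel the region $\rho>\rho_c$ contributes

$$
\int\Big\{|\partial_yv+v/2|^2+\big[l(l+1)+\rho^2(V+\nu K^2+b)\big]|v|^2\Big\}dy .
$$

For the retained channels this is at most $CQ^2\rho_c^{-2}\|v\|_{H^1}^2$. In case (A), both $\Pi\psi$ and $\Pi\dot\psi$ therefore lie within the energy-norm distance

$$
d=CQ\rho_c^{-2}\,\gamma(p/2^\sigma M) \tag{18}
$$

of $S_{Q,p}$.

In case (B) the region $\rho<\rho_c$ must be added. In one channel let $g=-u''+l(l+1)u/\rho^2$ be the radial function of $h\psi$. For $l\ge1$, partial integration and Hardy's inequality $\int|u'|^2\rho^{-2}\ge\frac94\int|u|^2\rho^{-4}$ give

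$$
\mathrm{Re}\,\langle u/\rho^2|g\rangle\ge[\,l(l+1)-\tfrac34\,]\,\|u/\rho^2\|^2 .
$$

It suffices to check this for functions that vanish near the origin, since they form a core for $l\ge1$. Hence $u(0)=0$ for $l\ge1$, and $\|u''\|\le3\|g\|$ for all $l$. It follows that

$$
\zeta=\sup|u'|\le C(\|g\|+\|u\|).
$$

The difference between $u$ and the continuation of Sec. II has a derivative bounded by $2\zeta$. The difference itself is bounded by $2\zeta\rho$ for $l\ge1$ and by $\zeta\rho_c$ for $l=0$. Its energy, including the boundary term $-|u(0)|^2/a$, is thus at most $CQ^2\rho_c\zeta^2$.

The sum of $\zeta^2$ over the channels is at most $C(\|h\psi\|^2+\|\psi\|^2)$. This is bounded by Eq. (9), because $h\psi=i\dot\psi+\nu\Delta_R\psi-U\psi$. The same applies to $\dot\psi$. In case (B), $d$ therefore acquires the additional term $CQ\rho_c^{1/2}$.

*Propagation.* Let $\mathcal R$ be the projector onto $S=S_{Q,p}$ that is orthogonal in the energy norm. Put $Y=\mathcal R\Pi\psi$ and $\eta=\Pi\psi-Y$. Then $\|\eta\|\le d$ and $\|\dot\eta\|\le d$.

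For $\phi\in S$ one has $\langle\phi|H_{\rm f}+b|\eta\rangle=0$, and $\Pi$ commutes with $H_{\rm f}$. Testing the Schrödinger equation with $\phi$ gives

$$
i\dot Y-H_SY=P_S\big[U(1-\Pi)\psi+(U-b)\eta-i\dot\eta\big]. \tag{19}
$$

Moreover, $\|Y(0)-P_S\psi_0\|\le\|Y(0)-\psi_0\|$. Equation (6) now yields

$$
\mathcal E\le(2+wT)\sup_t\|(1-\Pi)\psi\|+[\,2+(1+b+w)T\,]\,d .
$$

Inserting Eqs. (10) and (18) and the value of $b$ proves Result 2.

### D. Discretization of time

The matrix $H_S$ has very large eigenvalues, so a small basis alone does not imply a small cost. They are harmless in a space-time least-squares formulation of the kind studied in Ref. [18]. Among the polynomials $Z(t)$ of degree $q$ with values in $S$, one minimizes

$$
\mathcal F[Z]=\|Z(0)-P_S\psi_0\|^2+T\int_0^T\|i\dot Z-H_SZ\|^2dt . \tag{20}
$$

By Eq. (6), the computable number $\sqrt{2\mathcal F}$ bounds $\sup_t\|Z-\psi_S\|$.

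To bound the minimum, note that Eq. (9) and the Schrödinger equation imply

$$
\|(H_{\rm f}+b)\partial_t^k\psi\|\le Cb\,A^k(k+1)!^\sigma .
$$

Apply Eq. (17) in the variable $t/T$ and let $\phi=\psi-\pi_q\psi$. Then $\phi(0)=0$, and the $H^1$ norm in time of $(H_{\rm f}+b)\phi$ is at most $Cb\,\gamma_q$, where $\gamma_q=\gamma(q/[2^\sigma A(1+T)])$.

Take $Z=Y-\mathcal R\Pi\phi$, which is a polynomial of degree $q$. One has $\|\mathcal R\Pi\phi\|\le\|(H_{\rm f}+b)\phi\|$, likewise for $\dot\phi$, and

$$
H_S\mathcal R\Pi\phi=P_S(H_{\rm f}+b)\phi+P_S(U-b)\mathcal R\Pi\phi .
$$

The residual of $Z$ thus differs from Eq. (19) by at most $Cb^2\gamma_q$ in $L^2(0,T)$. Consequently, the minimizer of Eq. (20) obeys the bound of Result 2 with an additional term $Cb^2\gamma_q$.

A degree $q=O[(\Lambda+\ell)^\sigma]$ suffices. Once the matrix elements are given, the propagation is one linear system with $N(q+1)$ unknowns. Its solution takes $O(N^3q^3)$ arithmetic operations, which is polynomial in $\ell$ and $\Lambda$.

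## IV. Comparison with the eigenstate expansion

The basis of Ref. [3] consists of the eigenstates of $H_0$ with energies up to $E$. Let $P_E^\perp$ project onto the omitted states. The argument leading to Eq. (12), now with $H_0$ and $W$, gives

$$
\sup_t\|P_E^\perp\psi\|\le\mathcal E\le(1+2wT)\sup_t\|P_E^\perp\psi\| . \tag{21}
$$

For the zero-range interaction this quantity can be evaluated.

**Result 3.** *For a smooth pulse and interaction (B), let $\vec F(t,\vec R)=\nabla_\rho W|_{\vec\rho=0}$ and $G(t)=\int|\vec F|^2|\xi|^2d^3R$. Then*

$$
\lim_{E\to\infty}E^{7/2}\,\|P_E^\perp\psi(t)\|^2=\frac{32}{21}\,G(t). \tag{22}
$$

*Unless $G$ vanishes identically on $[0,T]$, the error of the eigenstate expansion is of exact order $E^{-7/4}$, and the accuracy $\varepsilon$ requires at least $c\,\varepsilon^{-12/7}$ states.*

For a uniform force the limit equals $2F^2\mathcal C/(21\pi^2)$, where $\mathcal C=16\pi^2\int|\xi|^2d^3R$ is Tan's contact [19]. A related contact-controlled tail is known in the linear response of the spin current [20]. Equation (22) holds for any strength of the drive.

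To derive it, choose a smooth function $\chi(\rho)$ that equals one near $\rho=0$ and zero near $\rho=1$. For fixed $\vec R$, the domain of $h$ consists of the functions $\chi\xi/\rho+\psi_{\rm reg}$, where $\psi_{\rm reg}\in H^2$ vanishes at the wall and $\psi_{\rm reg}(0)=-\xi/a$ [16]. Write $W=W|_{\vec\rho=0}+\vec F\cdot\vec\rho+W_2$. Then

$$
W\psi=\phi_1+\phi_2,\qquad\phi_1=\chi\,\xi\,\vec F\cdot\vec\rho/\rho .
$$

The remainder $\phi_2$ lies in the domain of $H_0$. Indeed, $W_2/\rho$ belongs to $H^2$ and vanishes at the origin, and all functions are smooth in $\vec R$ by Sec. III A. The vector $\dot\psi$ also lies in this domain. From $H_0\psi=i\dot\psi-W\psi$ one obtains

$$
\|P_E^\perp H_0\psi\|=\|P_E^\perp\phi_1\|+O(1/E). \tag{23}
$$

For a self-adjoint operator $J$, let $\tau_J(E)=\|\mathbb 1_{J>E}\,\phi_1\|$. The function $\phi_1$ is a pure $p$ wave, on which $h$ acts as the Dirichlet Laplacian. The normalized radial eigenfunctions are $g_n=c_nk_n\rho\,j_1(k_n\rho)$, with $k_n=\pi n+O(1)$ and $c_n\to\sqrt2$. For $I_n=\int g_n\,\rho\chi\,d\rho$, two partial integrations give

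$$
k_n^2I_n=\int g_n\Big[\frac{2\chi}\rho-(\rho\chi)''\Big]d\rho=2c_n\Big[1+\int j_0(k_n\rho)\chi'\,d\rho\Big]+o(1)\longrightarrow2\sqrt2 .
$$

Here $j_1=-j_0'$ and Bessel's inequality were used. Including the angular factor $4\pi/3$,

$$
\tau_h(E)^2=\frac{4\pi}3\,G\sum_{k_n^2>E}I_n^2=\Big[\frac{32}9\,G+o(1)\Big]E^{-3/2}. \tag{24}
$$

It remains to replace $h$ by $H_0$. Fix $0<\theta<1$. Since $-\nu\Delta_R$ is nonnegative and commutes with $h$,

$$
\tau_h(E)\le\tau_{H_{\rm f}}(E)\le\tau_h((1-\theta)E)+\frac{\nu\|\Delta_R\phi_1\|}{\theta E}.
$$

The Davis-Kahan inequality [21] states that

$$
\|\mathbb 1_{J>E}\,\mathbb 1_{J'\le E'}\|\le\frac{\|J-J'\|}{E-E'}\qquad(E'<E).
$$

It gives $\tau_{H_0}(E)\le\tau_{H_{\rm f}}((1-\theta)E)+w\|\phi_1\|/(\theta E)$, and the same with $H_0$ and $H_{\rm f}$ exchanged. All corrections are $o(E^{-3/4})$. Letting first $E\to\infty$ and then $\theta\to0$ shows that Eq. (24) also holds for $\tau_{H_0}$.

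By Eq. (23), it then holds for $\Theta(E)=\|P_E^\perp H_0\psi\|^2$ as well. Finally,

$$
\|P_E^\perp\psi\|^2=\frac{\Theta(E)}{E^2}-2\int_E^\infty\frac{\Theta(E')}{E'^3}\,dE'=\Big[\frac37\cdot\frac{32}9\,G+o(1)\Big]E^{-7/2},
$$

which is Eq. (22).

The estimates are uniform in $t$, so Eq. (21) gives the order $E^{-7/4}$. By the min-max principle, $H_0$ has at least as many levels below $E$ as the noninteracting system, which by Weyl's law has at least $cE^3$. Hence $E\ge c\,\varepsilon^{-4/7}$ implies $N\ge c\,\varepsilon^{-12/7}$.

The three results are compared below for the zero-range interaction, to which all of them apply.

| Basis | Pulse | Number of functions |
|---|---|---|
| Eigenstates of $H_0$ [3] | smooth, $G\not\equiv0$ | at least $c\,\varepsilon^{-12/7}$ |
| $S_{Q,E}$ | arbitrary | $O[\varepsilon^{-1/2}\ln^{5\sigma}(1/\varepsilon)]$ |
| $S_{Q,p}$ | smooth | $O[\ln^{6\sigma+1}(1/\varepsilon)]$ |

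## V. Examples

### A. Initial states

Every normalized eigenstate $H_0\psi_0=E_0\psi_0$ satisfies Eq. (5) for some $A_0$. It is smooth along the spatial generators, as follows by iterating $\psi_0=(H_{\rm f}+b)^{-1}(E_0+b-V_{\rm lat})\psi_0$ and using Eq. (3). Applying Eq. (3) to $D^\alpha\psi_0$ gives

$$
\nu X_{n+1}^2\le X_n\Big[(|E_0|+b)X_n+w\sum_{j=0}^n\binom njA_0^jj!^\sigma X_{n-j}\Big].
$$

Induction yields $X_n\le A_*^nn!^\sigma$ with $A_*=\max\{2A_0,\sqrt{(|E_0|+b+2w)/\nu}\}$. Thus Eq. (5) holds with $B=1$ and $A_0$ replaced by $\max\{A_*,|E_0|\}$.

This constant depends on $b$, and thus on $\rho_c$ in case (A). The reason is that an eigenstate at trap energies may contain a deeply bound molecule with a large c.m. momentum. The following states are free of this dependence.

Let $\Phi$ be any normalized state in the channels $\mathcal K\le Q_0^2$, so that $\|D^\alpha\Phi\|\le Q_0^{|\alpha|}$. If $\|H_{\rm f}\Phi\|<\infty$, it is directly admissible for Result 1. For Result 2 one applies an energy filter of width $\delta$,

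$$
\psi_0=e^{-(H_0-E_0)^2/2\delta^2}\,\Phi=\int g(t)\,e^{-iH_0t}\Phi\,dt,\qquad g(t)=\frac\delta{\sqrt{2\pi}}\,e^{iE_0t-\delta^2t^2/2}.
$$

Partial integration transfers $H_0^k$ to $g$. Cauchy's estimate on circles of radius $1/(|E_0|+\delta)$ gives

$$
\int|g^{(k)}|\,e^{\delta|t|}dt\le C(|E_0|+\delta)^kk! .
$$

Equation (8) with $\lambda=\delta$, applied in both time directions, then shows

$$
\|D^\alpha H_0^k\psi_0\|\le C(|E_0|+\delta)^kk!\,\big[\max\{A_0,Q_0\}(1+w/\delta)\big]^{|\alpha|}\,|\alpha|!^\sigma .
$$

This is Eq. (5) with constants that do not involve the interaction; normalization only changes $B$. Moreover, $\|\psi_0-\Phi\|\le\|(H_0-E_0)\Phi\|/\delta$. An approximate trap eigenstate, computed without the deeply bound states, is therefore changed only by an amount of the order of its residual.

### B. Perturbations

The $\sin^2$ lattice satisfies Eq. (4) without a Taylor expansion. So do depth modulation, shaking, superlattices, and polynomials in $\vec\rho$ of any degree, given Gevrey time profiles. Polynomials in $\vec R$ and tweezer potentials are admitted after multiplication by a Gevrey cutoff near the faces of the cell. The linear ramps and sudden switches of Ref. [3] are arbitrary pulses. An example of a smooth onset is $f(t)=\exp(-t^{-1/(\sigma-1)})$ for $t>0$.

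The condition of Result 3 is met by $W=f(t)\rho_x$ acting on the ground state. If that state had $\xi=0$, it would be a noninteracting eigenfunction vanishing at $\vec\rho=0$. By min-max it would be the noninteracting ground state, which has no node. Hence $\xi\neq0$, and by continuity $G(t)>0$ for small $t>0$.

A harmonic confinement $f(t)(x_1^2+x_2^2)$ gives

$$
F_x=2f(t)R_x\,\frac{m_2-m_1}{m_1+m_2},
$$

which does not vanish for $^6$Li-$^7$Li. In contrast, $\vec F=0$ for the c.m. perturbations used as tests in Ref. [3], so those tests do not probe Eq. (22).

## VI. Conclusion and outlook

The smoothly driven dynamics of two atoms in a finite OL was shown to be computable with a basis size polynomial in $\ln(1/\varepsilon)$. For the initial states of Sec. V A obtained by filtering, the ratio of trap size to interaction range enters only through its logarithm. The c.m. and partial-wave cutoffs are independent of this ratio, also for sudden perturbations. For zero-range interactions with a relative force, this is an exponential reduction compared with the eigenstate expansion, whose error was determined to be of order $E^{-7/4}$.

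The results are analytical, and no numerical tests were performed. The constants are not optimized, and the cutoffs required by the bounds grow with the propagation time and with $\kappa$. The accuracy at which the new basis becomes smaller in practice thus remains to be determined. The lower bound is proved only for interaction (B) with $G\not\equiv0$, and the effect of the box is not estimated. Natural next steps are the infinite lattice and anisotropic interactions, for which rel. rotations are no longer symmetries of $h$.

## References

[1] I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. **80**, 885 (2008).

[2] P. Bojović *et al.*, arXiv:2506.14711.

[3] P.-I. Schneider, S. Grishkevich, and A. Saenz, arXiv:1209.0162.

[4] S. Grishkevich, S. Sala, and A. Saenz, Phys. Rev. A **84**, 062710 (2011).

[5] J. A. P. Reuter, J. Singh, T. Calarco, F. Motzoi, and R. Zeier, arXiv:2512.03647.

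[6] P. Jeszenszki *et al.*, arXiv:2002.05987.

[7] Y. Li and S. Shao, arXiv:2612.39226.

[8] Y. Maday and C. Marcati, arXiv:1810.09010.

[9] N. Boussaïd, M. Caponigro, and T. Chambrion, IEEE Trans. Autom. Control **58**, 2205 (2013).

[10] D. W. Berry, A. Tikku, S. Simon, and R. Babbush, arXiv:2610.35205.

[11] E. Nelson, Ann. Math. **70**, 572 (1959).

[12] C. B. Morrey and L. Nirenberg, Commun. Pure Appl. Math. **10**, 271 (1957).

[13] R. E. Langer, Phys. Rev. **51**, 669 (1937).

[14] M. F. Wheeler, SIAM J. Numer. Anal. **10**, 723 (1973).

[15] V. Kokoouline, O. Dulieu, R. Kosloff, and F. Masnou-Seeuws, J. Chem. Phys. **110**, 9865 (1999); H. Bachau *et al.*, Rep. Prog. Phys. **64**, 1815 (2001).

[16] S. Albeverio, F. Gesztesy, R. Høegh-Krohn, and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, 1988), Chap. I.1.

[17] C. Schwab, *p- and hp-Finite Element Methods* (Oxford University Press, 1998), Sec. 3.3.

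[18] A. Bressan, A. Kushova, G. Sangalli, and M. Tani, arXiv:2311.18461; M.-S. Dupuy, V. Ehrlacher, and C. Guillot, arXiv:2405.18094.

[19] S. Tan, Ann. Phys. (N.Y.) **323**, 2952 (2008).

[20] T. Enss and R. Haussmann, Phys. Rev. Lett. **109**, 195303 (2012).

[21] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).
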